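\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\pa}{\partial_{\alpha}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pv}{\mathrm{pv}\!}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Mix}{\Omega_{\mathrm{mix}}}

\numberwithin{equation}{section}

\title{A uniformly parabolic pseudo-interface\\ for Muskat bubbles and turned interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

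\maketitle

\begin{abstract}
Castro, Faraco and Mengual proved that the incompressible porous media equation has infinitely many mixing solutions starting from any bubble or turned interface of class $H^6$, with the mixing confined near the unstable region. We give a short proof of this result. The relaxed equations leave room for an artificial dissipation inside the mixing zone. With it, the pseudo-interface solves a small perturbation of $\partial_tf+(-\Delta)^{1/2}f=0$ and is found by contraction. The argument covers closed and open curves at once, requires only $C^{2,\gamma}$ regularity, and gives a coarse-grained density with linear profile.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Two incompressible fluids with the same viscosity fill a homogeneous porous plane and move under gravity. In normalized units, the density $\rho=\pm1$, the velocity $v$ and the pressure $p$ obey the \textbf{IPM} system
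\begin{equation}\label{IPM}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \nabla\cdot v=0,\qquad v=-\nabla p-\rho\,(0,1).
\end{equation}
At time zero the fluids are separated by an oriented curve $z^\circ$, and
\begin{equation}\label{rho0}
\rho^\circ=+1\ \text{ to the right of }z^\circ,\qquad \rho^\circ=-1\ \text{ to the left of }z^\circ.
\end{equation}
Closed curves run clockwise and open curves run from $x_1=-\infty$ to $x_1=+\infty$. We write
$$\ell:=|\pa z^\circ|,\qquad \tau:=\pa z^\circ/\ell,\qquad n:=\tau^\perp .$$

The Muskat problem asks for a solution in which the interface stays sharp. Its character depends on the sign of the Rayleigh-Taylor function $\sigma=2\ell\tau_1$. The \textbf{stable} region is $\{\tau_1>0\}$, where the heavier fluid lies below, and the \textbf{unstable} region is $\{\tau_1\leq0\}$. The problem is locally well-posed in Sobolev spaces for stable graphs and ill-posed for unstable ones \cite{SCH04,CG07}. Moreover, a stable graph can turn over \cite{CCFGL12} and afterwards lose its smoothness \cite{CCFG13}.

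In the unstable case one can still solve \eqref{IPM} by letting the fluids mix. Convex integration \cite{DS09} was brought to IPM in \cite{CFG11}. Sz\'ekelyhidi \cite{Sze12} reduced the existence of mixing solutions to that of a coarse-grained solution, called a subsolution, and related the flat case to Otto's relaxation \cite{Otto99}. Fully unstable graphs were treated in \cite{CCF21} with a linear density profile, and more simply in \cite{FS18,NS21} with piecewise constant ones. For more recent work on the fully unstable regime see \cite{CFG25,LM26}.

Bubbles and turned interfaces are only partially unstable. A sharp interface must then coexist with a mixing zone whose width degenerates. This was achieved by Castro, Faraco and Mengual \cite{CFM22}, and we know of no other proof. The purpose of this paper is to give a simpler proof of their two theorems, in the following form. Throughout, $0<\gamma<1$ is fixed, and H\"older norms include the supremum norm.

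\begin{thm}\label{thm:1}
Let $z^\circ\in C^{2,\gamma}(\T;\R^2)$ be a closed chord-arc curve. Then, for some $T>0$, IPM has infinitely many mixing solutions on $[0,T]$ with initial density \eqref{rho0}.
\end{thm}

\begin{thm}\label{thm:2}
The same holds for every open chord-arc curve with $z^\circ-(\alpha,0)\in C^{2,\gamma}(\R;\R^2)$ whose unstable region is not empty.
\end{thm}

Since $H^6\subset H^3\subset C^{2,1/2}$ on both $\T$ and $\R$, these statements contain Theorems 1.1 and 1.2 of \cite{CFM22}, including the periodic and the asymptotically flat cases. Mixing solutions and subsolutions are defined in Section \ref{sec:weak}.

As in \cite{CFM22}, the mixing zone opens around a \textbf{pseudo-interface} $z(t,\alpha)$ with a \textbf{growth-rate} $c(\alpha)\geq0$:
\begin{equation}\label{mix}
\Mix(t):=\{z_\lambda(t,\alpha)\,:\,c(\alpha)>0,\ |\lambda|<1\},\qquad z_\lambda:=z+\lambda tc\,n.
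\end{equation}
We call a function $c\geq 0$ of class $C^{1,\gamma}$ \textbf{admissible} if
\begin{equation}\label{adm}
\text{(a)}\ \ \sup_{\{c>0\}}|c+\tau_1|<1,\qquad\qquad \text{(b)}\ \ \inf\max(\tau_1,c)>0.
\end{equation}
Condition (a) is the regime for $c$ identified in \cite[Remark 1.3]{CFM22}, and (b) says that the mixing zone covers the unstable region. Both theorems follow from the next one.

\begin{thm}\label{thm:3}
Let $z^\circ$ be as in Theorem \ref{thm:1} or \ref{thm:2}. For every admissible $c$ there are $T>0$, a pseudo-interface $z$ starting from $z^\circ$, and a subsolution with mixing zone \eqref{mix} whose density equals $-\lambda$ at $z_\lambda(t,\alpha)\in\Mix(t)$. For every $\eta>0$ there is an admissible $c$ which vanishes on $\{\tau_1\geq\eta\}$.
\end{thm}

\begin{rem}
The density of this subsolution passes continuously from $+1$ to $-1$ across the mixing zone. Whether this is possible in the partially unstable regime was left open in \cite[Remark 1.2]{CFM22}.
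\end{rem}

\begin{rem}
At the breakdown time of \cite{CCFG13} the interface is $C^3$ but not $C^4$. Theorem \ref{thm:2} applies to it directly, whereas an $H^6$ result calls for a variant of that construction with a weaker singularity.
\end{rem}

Let us describe the proof. We keep three ideas from earlier work. The subsolution is an average of sharp configurations, one for each curve $z_\lambda$, as in \cite{CCF21}. Inside the mixing zone the evolution of $z$ needs to hold only approximately, as observed in \cite{FS18}. And $z$ is driven by the action of each curve $z_\lambda$ on itself, the interaction between different curves being treated as an error, which is the key idea of \cite{CFM22}. The simplification comes from two further steps.

First, we measure this error with the stream function. It then appears as the $\alpha$-derivative of a flux which vanishes with $c$, and its leading term can be read off from the jump of the velocity. This replaces the second order expansions of singular integrals in \cite{CFM22}, as well as the compatibility conditions on the components of $\{c>0\}$ and the analysis near the cusps. The outcome is that any flux of size $o(tc)$ may be added to the equation for $z$.

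Second, we use this freedom to remove the instability. Write $z=z^\circ+tV^\circ+fn$, where $V^\circ$ is the initial velocity of the interface, so that $f$ should be $o(t)$. To leading order the Muskat equation is $\ell\partial_tf=-\tau_1\Lambda f$ with $\Lambda=(-\Delta)^{1/2}$. We add the flux $Kc\Hil f$, where $\Hil$ is a truncated Hilbert transform. It is $o(tc)$ however large the constant $K$ is, and it changes the leading order into
$$\ell\,\partial_tf=-(\tau_1+Kc)\Lambda f .$$
For large $K$ the coefficient is positive along the whole curve, and we may parametrize $z^\circ$ so that $\ell=\tau_1+Kc$. What remains is a small perturbation of $\partial_tf=-\Lambda f$, which is solved with the Poisson kernel. No gluing of equations, energy estimates or regularization are needed.

The tools in this last part are classical. Choosing the parametrization to simplify the leading term is in the spirit of \cite{HLS94}. Contraction in H\"older spaces is the standard approach to fully nonlinear parabolic equations \cite{Lun95}, used for the Muskat problem for instance in \cite{EMW18}. The analytic dependence of the Cauchy integral on the curve goes back to Coifman and Meyer; see \cite{LP99} for H\"older spaces. We prove the versions that we need. Apart from textbook facts such as the Plemelj formula, the only result quoted is the h-principle for IPM, on which \cite{CFM22} relies as well.\\

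\textbf{Organization of the paper}.
Section \ref{sec:sub} reduces the construction of a subsolution to one equation for $z$. The growth-rate and the parametrization are chosen in Section \ref{sec:c}. The equation is linearized in Section \ref{sec:z} and solved in Section \ref{sec:existence}. Section \ref{sec:proof} concludes, and the appendix contains the estimates for the Cauchy integral.\\

\textbf{Notation}.
\begin{itemize}
\item We identify $\R^2$ with $\C$. Thus $w^*$ is the conjugate of $w=w_1+iw_2$, $w^\perp=iw$ and $w\cdot u=(w^*u)_1$.
\item The parameter $\alpha$ ranges over $\I=\R$ for open curves, periodic or not, and over $\I=\R/L\mathbb{Z}\simeq[-L/2,L/2]$ for closed ones. Integrals over $\R$ may be improper at infinity.
\item We set $\delta_\beta g(\alpha):=g(\alpha)-g(\alpha-\beta)$. A curve $z$ is chord-arc if $|\delta_\beta z(\alpha)|\gtrsim|\beta|$ for all $\alpha,\beta\in\I$. We write $\Lambda g:=\frac1\pi\pv\int_\R\beta^{-2}\delta_\beta g\dif\beta$ and $\fint:=\frac12\int_{-1}^1$.
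\item The symbol $o(1)$ stands for a quantity which tends to $0$ as $t\to0$, uniformly in all other variables.
\end{itemize}

\section{The mixing zone and the subsolution}\label{sec:sub}

From now on we only use that $z^\circ$ is chord-arc, that $\pa z^\circ\in C^{1,\gamma}$ and that $z_2^\circ$ is bounded.

\subsection{The Muskat problem}\label{sec:Muskat}

For small $r>0$, the normal coordinates $z^\circ(\alpha)+yn(\alpha)$, $|y|\leq r$, are bi-Lipschitz, and this property is stable under small $C^1$ perturbations. Hence we can fix $\varepsilon>0$ so that, for every curve $z$ in
$$\U:=\{z\,:\,\|z-z^\circ\|_{C^{1,\gamma}}<\varepsilon\},$$
we have $\tau\cdot\pa z\geq\ell/2$ and the map
\begin{equation}\label{tube}
\I\times[-r,r]\ni(\alpha,y)\longmapsto z(\alpha)+yn(\alpha)
\end{equation}
is bi-Lipschitz, with constants independent of $z$. Its image contains all points within a fixed distance of $z$, and $y>0$ corresponds to the left side.

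For $z\in\U$, let $\rho[z]$ be $+1$ to the right of $z$ and $-1$ to the left. The Biot-Savart velocity of this density, and its mean trace on the curve, are
\begin{equation}\label{BS}
v[z](x)^*:=\frac i\pi\int_\I\frac{\pa z_2(\beta)}{x-z(\beta)}\dif\beta,\qquad
V[z](\alpha)^*:=\frac i\pi\,\pv\int_\I\frac{\pa z_2(\alpha-\beta)}{\delta_\beta z(\alpha)}\dif\beta .
\end{equation}
The Muskat equation is $(\partial_tz-V[z])\cdot\pa z^\perp=0$. The following facts are proved in the appendix.

\begin{lemma}\label{lemma:BS}
The following hold, with bounds uniform in $z\in\U$.
\begin{enumerate}[\rm(i)]
\item The field $v[z](x)$ is bounded, it is continuous in $(z,x)$ for $x$ off the curve, and $\nabla\cdot v[z]=\nabla^\perp\cdot(v[z]+i\rho[z])=0$ in the sense of distributions.
\item For $0<|y|\leq r$,
$$v[z](z+yn)=V[z]+\sgn(y)\frac{\pa z_2}{|\pa z|^2}\,\pa z+O(|y|^\gamma).$$
\item The map $V:\U\to C^\gamma$ is smooth, and its derivative is obtained by differentiating \eqref{BS} under the integral sign. Moreover, $V^\circ:=V[z^\circ]\in C^{1,\gamma}$.
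\end{enumerate}
Finally, $\Lambda:C^{1,\gamma}\to C^\gamma$ is bounded.
\end{lemma}

\subsection{Weak solutions and subsolutions}\label{sec:weak}

All fields below are bounded on $[0,T]\times\R^2$ and weak* continuous in time, and all densities take values in $[-1,1]$. Consider the linear system
\begin{equation}\label{linear}
\partial_t\rho+\nabla\cdot m=0,\qquad\nabla\cdot v=0,\qquad\nabla^\perp\cdot(v+i\rho)=0,\qquad\rho|_{t=0}=\rho^\circ,
\end{equation}
in the sense of distributions. A \textbf{weak solution} of IPM is a pair $(\rho,v)$ which solves it with $m=\rho v$.

Let $\Omega_+$, $\Omega_-$ and $\Mix\neq\emptyset$ be disjoint relatively open subsets of $(0,T]\times\R^2$ whose time slices cover the plane up to a null set. A weak solution is a \textbf{mixing solution} if it is continuous on $\Omega_\pm$, with $\rho=\pm1$ there, and if
$$\int_O(1-\rho^2)\dif x=0<\int_O(1-\rho)\dif x\int_O(1+\rho)\dif x$$
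for every $0<t\leq T$ and every bounded open set $\emptyset\neq O\subset\Mix(t)$.

A \textbf{subsolution} is a solution $(\bar\rho,\bar v,\bar m)$ of \eqref{linear} which is continuous on each of the three sets and satisfies
\begin{subequations}
\begin{align}
\bar\rho=\pm1,\quad\bar m=\bar\rho\bar v&\qquad\text{on }\Omega_\pm,\label{hull:1}\\
|2(\bar m-\bar\rho\bar v)+(1-\bar\rho^2)i|<1-\bar\rho^2&\qquad\text{on }\Mix.\label{hull:2}
\end{align}
\end{subequations}

\begin{thm}[H-principle {\cite{Sze12,CFM19}}; see {\cite[Theorem 2.1]{Men22}}]\label{thm:h}
Given a subsolution, there are infinitely many mixing solutions with the same $T$, $\rho^\circ$, $\Omega_\pm$ and $\Mix$. They coincide with $(\bar\rho,\bar v)$ outside $\Mix$, and can be taken arbitrarily close to it in the weak* topology.
\end{thm}

\subsection{The density and the velocity}\label{sec:ansatz}

Let $c$ be admissible. In the rest of this section we assume that
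\begin{equation}\label{hyp}
z-z^\circ\in C([0,T];C^{1,\gamma})\cap C^1([0,T];C^\gamma),\qquad z(0)=z^\circ,\qquad\partial_tz(0)=V^\circ .
\end{equation}
Decreasing $T$, we have $2T\|c\|_{L^\infty}\leq r$ and $z_\lambda(t)\in\U$ for $|\lambda|\leq1$. In the coordinates \eqref{tube} of $z(t)$, the curve $z_\lambda(t)$ is the graph $y=\lambda tc(\alpha)$. So for $t>0$ the map $(\alpha,\lambda)\mapsto z_\lambda(t,\alpha)$ is a diffeomorphism from $\{c>0\}\times(-1,1)$ onto $\Mix(t)$, with Jacobian
\begin{equation}\label{jac}
tc\,\tau\cdot\pa z_\lambda>0 .
\end{equation}
Let $\Omega_+(t)$ be the domain to the right of $z_{-1}(t)$ and $\Omega_-(t)$ the domain to the left of $z_{1}(t)$. With $v_\mu:=v[z_\mu(t)]$, we define
\begin{equation}\label{rhov}
\bar\rho:=\fint\rho[z_\mu(t)]\dif\mu,\qquad\bar v:=\fint v_\mu\dif\mu .
\end{equation}
Then $\bar\rho=\pm1$ on $\Omega_\pm$, and $\bar\rho(z_\lambda)=-\lambda$ on $\Mix$. By Lemma \ref{lemma:BS}(i), $\bar v$ is bounded and the last three equations in \eqref{linear} hold. A point of $\Omega_+\cup\Omega_-\cup\Mix$ lies on at most one curve $z_\mu$, so $\bar v$ is continuous there by dominated convergence.

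Only the conservation of mass is left. Write $v_\mu=\nabla^\perp\psi_\mu$ with $\psi_\mu$ Lipschitz in $x$ and $\psi_\mu(t,0)=0$, and let $\bar\psi:=\fint\psi_\mu\dif\mu$. The failure of the curve $z_\lambda$ to move with $\bar v$ is measured by the bounded function
$$e(t,\alpha,\lambda):=\partial_tz_\lambda\cdot\pa z_\lambda^\perp-\pa(\bar\psi\circ z_\lambda).$$

\begin{lemma}\label{lemma:e}
For every $\phi\in C_c^1((0,T)\times\R^2)$,
\begin{equation}\label{mass}
-\int_0^T\!\!\int_{\R^2}\bar\rho\,(\partial_t\phi+\bar v\cdot\nabla\phi)\dif x\dif t=\int_0^T\!\!\int_\I\int_{-1}^1e\,\phi(t,z_\lambda)\dif\lambda\dif\alpha\dif t .
\end{equation}
Moreover, for almost every $\alpha\in\I$,
\begin{equation}\label{mean}
\fint e\dif\lambda=\fint(\partial_tz_\lambda-V[z_\lambda])\cdot\pa z_\lambda^\perp\dif\lambda+\pa(tc\,w),
\end{equation}
where $tc\,w(t,\alpha)$ is Lipschitz in $\alpha$ and vanishes on $\{c=0\}$. On the set where $t>0$, $c>0$ and $|\lambda|<1$, the functions $e$ and $w$ are continuous and
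\begin{equation}\label{ew}
e=\lambda c\ell+o(1),\qquad w=\tfrac23\tau_2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The density $\rho[z_\lambda]$ jumps by $2$ across a $C^1$ surface in space-time. Hence
\begin{align*}
-\int_0^T\!\!\int_{\R^2}\rho[z_\lambda]\,\partial_t\phi\dif x\dif t&=2\int_0^T\!\!\int_\I\partial_tz_\lambda\cdot\pa z_\lambda^\perp\,\phi(t,z_\lambda)\dif\alpha\dif t,\\
\int_{\R^2}\rho[z_\lambda]\,\nabla^\perp\bar\psi\cdot\nabla\phi\dif x&=2\int_\I\pa(\bar\psi\circ z_\lambda)\,\phi(t,z_\lambda)\dif\alpha .
\end{align*}
The second identity is the divergence theorem if $\bar\psi$ is smooth, and follows by mollification if it is Lipschitz. Averaging in $\lambda$ gives \eqref{mass}.

Let $tc(\alpha)>0$ and $\lambda\neq\mu$. Since $z_\lambda=z_\mu+(\lambda-\mu)tc\,n$ and $\|z_\mu-z^\circ\|_{C^{1,\gamma}}=o(1)$, Lemma \ref{lemma:BS}(ii)(iii) gives
\begin{equation}\label{trace}
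v_\mu(z_\lambda)=V^\circ+\sgn(\lambda-\mu)\,\tau_2\tau+o(1).
\end{equation}
Inside the mixing zone $\bar v$ is continuous, so $e=(\partial_tz_\lambda-\bar v(z_\lambda))\cdot\pa z_\lambda^\perp$ is continuous too. Here $\partial_tz_\lambda=V^\circ+\lambda cn+o(1)$ and $\pa z_\lambda^\perp=\ell n+o(1)$. Together with \eqref{trace}, this yields $e=\lambda c\ell+o(1)$.

Next, $\nabla\psi_\mu\cdot n=-v_\mu\cdot\tau$. Integrating along the segment from $z_\mu$ to $z_\lambda$ and using \eqref{trace},
\begin{align*}
\psi_\mu(z_\mu)-\psi_\mu(z_\lambda)&=tc\int_\mu^\lambda v_\mu(z_\nu)\cdot\tau\dif\nu\\
&=tc\,\big((\lambda-\mu)V^\circ\cdot\tau+|\lambda-\mu|\tau_2+o(1)\big).
\end{align*}
The average of $\lambda-\mu$ over $[-1,1]^2$ is $0$, and that of $|\lambda-\mu|$ is $\frac23$. Therefore
$$tc\,w:=\fint\psi_\mu\circ z_\mu\dif\mu-\fint\bar\psi\circ z_\lambda\dif\lambda$$
defines a continuous function $w=\frac23\tau_2+o(1)$ on $\{tc>0\}$. The right-hand side is Lipschitz in $\alpha$, and it vanishes where $c=0$ because all the curves meet there. Finally, $\pa(\psi_\mu\circ z_\mu)=V[z_\mu]\cdot\pa z_\mu^\perp$ by Lemma \ref{lemma:BS}(ii), so differentiating the last display gives \eqref{mean}.
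\end{proof}

\subsection{The relaxed momentum}\label{sec:m}

\begin{proposition}\label{prop:sub}
Let $c$ be admissible and let $z$ satisfy \eqref{hyp}. Assume that
\begin{equation}\label{criterion}
\fint(\partial_tz_\lambda-V[z_\lambda])\cdot\pa z_\lambda^\perp\dif\lambda+\pa(tc\,q)=0
\end{equation}
for some continuous function $q$ on $(0,T]\times\I$ with $q=\frac13\tau_2+o(1)$. Then, after decreasing $T$, there is $\bar m$ such that $(\bar\rho,\bar v,\bar m)$ is a subsolution.
\end{proposition}

\begin{proof}
\textit{Step 1.~Conservation of mass}. Let $a:=q-w$. By \eqref{mean} and \eqref{criterion}, $\fint e\dif\lambda=-\pa(tc\,a)$. We set
$$A:=\tfrac32(1-\lambda^2)\,tc\,a,\qquad B:=-\int_{-1}^\lambda(e+\pa A)\dif\lambda' .$$
Then $e=-\pa A-\partial_\lambda B$. Since $\fint\frac32(1-\lambda^2)\dif\lambda=1$, the function $B$ vanishes at both $\lambda=\pm1$. Integrating by parts,
$$\int_\I\int_{-1}^1e\,\phi(t,z_\lambda)\dif\lambda\dif\alpha=\int_\I\int_{-1}^1(A\,\pa z_\lambda+B\,tc\,n)\cdot\nabla\phi(t,z_\lambda)\dif\lambda\dif\alpha .$$
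The last integrand vanishes where $c=0$. By \eqref{jac}, the integral thus equals $\int_{\R^2}F\cdot\nabla\phi\dif x$, where $F:=0$ outside $\Mix$ and
$$F(t,z_\lambda):=\frac{\frac32(1-\lambda^2)\,a\,\pa z_\lambda+Bn}{\tau\cdot\pa z_\lambda}\qquad\text{on }\Mix .$$
In view of \eqref{mass}, the momentum $\bar m:=\bar\rho\bar v+F$ satisfies $\partial_t\bar\rho+\nabla\cdot\bar m=0$, and \eqref{hull:1} holds.

\textit{Step 2.~The inequality}. We work on $\{c>0\}$. By \eqref{ew}, we have $a=-\frac13\tau_2+o(1)$, and $\pa A=-\frac32(1-\lambda^2)\fint e\dif\lambda'$ is continuous and $o(1)$. In particular, $F$ is continuous on $\Mix$. The function $B-\frac12(1-\lambda^2)c\ell$ vanishes at $\lambda=\pm1$ and its $\lambda$-derivative is $o(1)$, so it is $(1-\lambda^2)\,o(1)$. Since $\pa z_\lambda=\ell\tau+o(1)$, we obtain
$$2F=(1-\lambda^2)\,(-\tau_2\tau+cn+o(1)).$$
Now $i=\tau_2\tau+\tau_1n$ and $\bar\rho=-\lambda$. Hence
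$$2(\bar m-\bar\rho\bar v)+(1-\bar\rho^2)i=(1-\bar\rho^2)\big((c+\tau_1)n+o(1)\big),$$
and \eqref{hull:2} follows from \eqref{adm}(a) for small $t$.

Finally, $(\bar\rho,\bar v,\bar m)$ is bounded, and it is continuous at every point $(t,x)\in[0,T]\times\R^2$ with $x$ off the two curves $z_{\pm1}(t)$. So it is weak* continuous in time.
\end{proof}

\section{The growth-rate and the parametrization}\label{sec:c}

\begin{lemma}\label{lemma:c}
For every $\eta>0$ there is an admissible $c$ which vanishes on $\{\tau_1\geq\eta\}$.
\end{lemma}

\begin{proof}
We may assume $\eta\leq\frac14$. Take $c=\chi(\tau_1)$, where $\chi:\R\to[0,\frac12]$ is smooth, equals $\frac12$ on $(-\infty,\frac\eta2]$ and vanishes on $[\eta,\infty)$. Then $-\frac12\leq c+\tau_1\leq\frac34$ on $\{c>0\}$, and $\max(\tau_1,c)\geq\frac\eta2$ everywhere.
\end{proof}

Fix any admissible $c$. By \eqref{adm}(b), $\max(\tau_1,c)\geq\kappa$ for some $0<\kappa\leq1$. With $K:=2/\kappa$ we get $\tau_1+Kc\geq\kappa$ everywhere. We take the primitive of $|\pa z^\circ|/(\tau_1+Kc)$ as the new parameter of the curve. This change of variable is bi-Lipschitz with derivative in $C^{1,\gamma}$, so it preserves \eqref{adm} and the assumptions made at the beginning of Section \ref{sec:sub}. Thus we may assume from now on that
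\begin{equation}\label{param}
\ell=\tau_1+Kc .
\end{equation}

\section{The pseudo-interface}\label{sec:z}

We look for a solution of \eqref{criterion} of the form
\begin{equation}\label{ansatz}
z:=z^\circ+tV^\circ+fn,\qquad q:=\frac13\tau_2+\frac Kt\,\Hil f,\qquad\text{where}\quad\Hil f:=-\frac1\pi\int_{-1}^1\frac{\delta_\beta f}{\beta}\dif\beta .
\end{equation}
Here $f(t,\alpha)$ is a real function. We have $\partial_tz_\lambda=V^\circ+(\partial_tf+\lambda c)n$ and $\fint n\cdot\pa z_\lambda^\perp\dif\lambda=\tau\cdot\pa z$. So \eqref{criterion} becomes
\begin{equation}\label{eq:f}
\partial_tf=N(t,f),
\end{equation}
where
$$N(t,f):=\frac1{\tau\cdot\pa z}\left(\fint(V[z_\lambda]-V^\circ-\lambda cn)\cdot\pa z_\lambda^\perp\dif\lambda-\pa\big(\tfrac13tc\,\tau_2+Kc\,\Hil f\big)\right).$$
For expressions which are linear in $g$, we write $\simeq$ if their difference has $C^\gamma$ norm $\lesssim\|g\|_{C^1}$.

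\begin{lemma}\label{lemma:N}
The map $N$ is smooth from a neighborhood of the origin in $\R\times C^{1,\gamma}$ into $C^\gamma$. It satisfies $N(0,0)=0$ and $D_fN(0,0)g\simeq-\Lambda g$.
\end{lemma}

\begin{proof}
We use twice the elementary bound
\begin{equation}\label{incr}
\|\delta_\beta g\|_{C^\gamma}\lesssim\min(1,|\beta|^{1-\gamma})\,\|g\|_{C^1}.
\end{equation}

\textit{Step 1.~The dissipation}. By \eqref{incr}, $\Hil g\simeq0$. An integration by parts in $\beta$ gives
$$\pa\Hil g=\frac1\pi\,\pv\int_{-1}^1\frac{\delta_\beta g}{\beta^2}\dif\beta+\frac{\delta_1g+\delta_{-1}g}\pi\simeq\Lambda g .$$
Therefore
\begin{equation}\label{diss}
\pa(c\,\Hil g)\simeq c\,\Lambda g .
\end{equation}
The curve $z_\lambda\in z^\circ+C^{1,\gamma}$ is an affine function of $(t,f)$, and $C^\gamma$ is a Banach algebra. So $N$ is smooth by \eqref{diss} and Lemma \ref{lemma:BS}. At $t=0$ all the curves $z_\lambda$ equal $z^\circ+fn$, and the term $\lambda cn$ averages to zero. Hence $N(0,0)=0$ and
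\begin{equation}\label{DN}
\ell\,D_fN(0,0)g=\ell\,n\cdot DV(gn)-K\pa(c\,\Hil g),
\end{equation}
where $DV$ is the derivative of $V$ at $z^\circ$.

\textit{Step 2.~The Muskat term}. We differentiate \eqref{BS} in a direction $u\in C^{1,\gamma}$ and integrate by parts the term containing $\pa u_2$, as in \eqref{T} below. This gives
\begin{align*}
DV(u)^*&=\frac i\pi\,\pv\int_\I\frac{\pa z^\circ(\alpha-\beta)\,\delta_\beta u_2-\pa z^\circ_2(\alpha-\beta)\,\delta_\beta u}{(\delta_\beta z^\circ)^2}\dif\beta\\
&=\frac i\pi\,\pv\int_\I\frac{\delta_\beta u\cdot(\ell n)(\alpha-\beta)}{(\delta_\beta z^\circ)^2}\dif\beta .
\end{align*}
Since $\delta_\beta(gn)=g\,\delta_\beta n+n(\alpha-\beta)\,\delta_\beta g$, it follows that
$$DV(gn)^*=g\,DV(n)^*+\frac i\pi\,\pv\int_\R k_\beta\,\frac{\delta_\beta g}{\beta^2}\dif\beta,\qquad k_\beta(\alpha):=\frac{\ell(\alpha-\beta)}{(\delta_\beta z^\circ(\alpha)/\beta)^2},$$
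where for closed curves we set $k_\beta:=0$ if $|\beta|>L/2$. The first term is $\simeq0$. For the second, let $k_0:=1/(\ell\tau^2)$. Since $z^\circ$ is chord-arc and $\pa z^\circ,\ell\in C^{1,\gamma}$, we have $\|k_\beta-k_0\|_{C^\gamma}\lesssim\min(1,|\beta|)$. By \eqref{incr}, replacing $k_\beta$ with $k_0$ produces an error whose $C^\gamma$ norm is
$$\lesssim\|g\|_{C^1}\int_\R\frac{\min(1,|\beta|^{2-\gamma})}{\beta^2}\dif\beta\lesssim\|g\|_{C^1}.$$
Thus $DV(gn)^*\simeq ik_0\Lambda g$. Multiplying by $\ell n=i\ell\tau$ and taking real parts,
$$\ell\,n\cdot DV(gn)\simeq-\tau_1\Lambda g .$$
Inserting this and \eqref{diss} into \eqref{DN}, we get $\ell\,D_fN(0,0)g\simeq-(\tau_1+Kc)\Lambda g$. The lemma follows from \eqref{param}.
\end{proof}

\section{Existence of $z$}\label{sec:existence}

\begin{proposition}\label{prop:f}
For some $T>0$, equation \eqref{eq:f} has a solution $f\in C([0,T];C^{1,\gamma})\cap C^1([0,T];C^\gamma)$ with $f(0)=\partial_tf(0)=0$.
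\end{proposition}

\begin{proof}
Let $T\leq1$ and let $X:=\{h\in C([0,T];C^\gamma):h(0)=0\}$, with the supremum norm. We extend the elements of $X$ by zero to $t<0$. The constants below do not depend on $T$.

\textit{Step 1.~The linear equation}. Let $P_s(\alpha):=\frac1\pi\frac s{s^2+\alpha^2}$ be the Poisson kernel and put
$$Sh(t):=\int_0^TP_s*h(t-s)\dif s .$$
The derivatives of $P_s$ have zero mean, so scaling gives $\|\pa^jP_s*g\|_{L^\infty}\lesssim s^{\gamma-j}\|g\|_{C^\gamma}$ for $j=1,2$. Consequently
$$|\delta_\beta\pa Sh|\lesssim\|h\|_X\int_0^\infty\min(s^{\gamma-1},|\beta|s^{\gamma-2})\dif s\lesssim|\beta|^\gamma\|h\|_X,$$
and we obtain
\begin{equation}\label{S}
\|Sh(t)\|_{C^1}\lesssim T^\gamma\|h\|_X,\qquad\|Sh(t)\|_{C^{1,\gamma}}\lesssim\|h\|_X .
\end{equation}
The same bounds, applied to the difference between $h$ and its time translates, show that $Sh\in C([0,T];C^{1,\gamma})$. By Duhamel's principle, $Sh(0)=0$ and $\partial_tSh=h-\Lambda Sh\in X$.

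\textit{Step 2.~Contraction}. By Step 1, it suffices to take $f=Sh$, where $h\in X$ is a fixed point of
$$\Phi(h)(t):=N(t,Sh(t))+\Lambda Sh(t).$$
By Lemma \ref{lemma:N} we can write $N(t,f)+\Lambda f=Rf+Q(t,f)$. Here $R:=D_fN(0,0)+\Lambda$ satisfies $\|Rf\|_{C^\gamma}\lesssim\|f\|_{C^1}$, and $Q$ is smooth with $Q(0,0)=0$ and $D_fQ(0,0)=0$. So for small $b$ and $T$, the map $\Phi$ sends the ball $\{\|h\|_X\leq b\}$ into $X$, and by \eqref{S} its Lipschitz constant is $\lesssim T^\gamma+T+b$. We fix $b$ and $T$ so that this constant is at most $\frac12$. Then we decrease $T$ so that $\|\Phi(0)\|_X=\sup_{t\leq T}\|N(t,0)\|_{C^\gamma}\leq b/2$. Now $\Phi$ is a contraction of the ball into itself.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $c$ be admissible and parametrize $z^\circ$ as in \eqref{param}. Take $f$ from Proposition \ref{prop:f} and define $z$ and $q$ by \eqref{ansatz}. Then \eqref{hyp} and \eqref{criterion} hold, and $q$ is continuous for $t>0$. Since $f(0)=\partial_tf(0)=0$,
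$$\|\Hil f(t)\|_{L^\infty}\lesssim\|f(t)\|_{C^\gamma}=o(t),$$
that is, $q=\frac13\tau_2+o(1)$. Proposition \ref{prop:sub} provides the subsolution. The mixing zone is not empty, because $c>0$ on the unstable region, which is not empty (for a closed curve, $\int_\I\ell\tau_1\dif\alpha=0$). The last assertion of the theorem is Lemma \ref{lemma:c}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Apply Theorem \ref{thm:h} to the subsolution of Theorem \ref{thm:3}.
\end{proof}

The construction also respects the behavior of $z^\circ$ at infinity.

\begin{rem}[Periodic curves]
If $z^\circ$ and $c$ are periodic, then so are $f$ and the subsolution, by uniqueness of the fixed point. At a highest point of $z^\circ$ we have $\tau_1=1$, so \eqref{adm}(a) forces $c=0$ nearby. Hence $\Mix$ consists of translates of one piece, at a positive distance from each other. The restriction of $(\rho-\bar\rho,v-\bar v,\rho v-\bar m)$ to one piece solves \eqref{linear} with zero initial datum. Repeating it periodically gives $x_1$-periodic mixing solutions. There are infinitely many of them, since they approximate $(\bar\rho,\bar v)$ weakly.
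\end{rem}

\begin{rem}[Asymptotically flat curves]
If $z_2^\circ\to0$ and $\tau\to1$ at infinity, then $c$ has compact support by \eqref{adm}(a). By \eqref{T} below, $V[z]$ vanishes at infinity whenever $z_2$ does, and $\Lambda g$ vanishes at infinity whenever $g\in C^{1,\gamma}$ does. So $\Phi$ preserves the closed subspace of $X$ formed by the functions which vanish at infinity, and $z(t,\alpha)-z^\circ(\alpha)\to0$ as $|\alpha|\to\infty$.
\end{rem}

\appendix
\section{The Cauchy integral}

\begin{proof}[Proof of Lemma \ref{lemma:BS}]
For $z\in\U$, $g\in C^{1,\gamma}(\I;\C)$ and $x$ off the curve, let
\begin{align}
G(x)&:=\frac1\pi\int_\I\frac{\pa g(\beta)}{x-z(\beta)}\dif\beta=-\frac1\pi\int_\I\frac{g(\beta)\,\pa z(\beta)}{(x-z(\beta))^2}\dif\beta,\label{G}\\
\mathcal{T}(z,g)(\alpha)&:=\frac1\pi\,\pv\int_\I\frac{\pa g(\alpha-\beta)}{\delta_\beta z}\dif\beta=\frac1\pi\,\pv\int_\I\frac{\pa z(\alpha-\beta)\,\delta_\beta g}{(\delta_\beta z)^2}\dif\beta .\label{T}
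\end{align}
In both lines the second form comes from an integration by parts, and shows that the integral converges at infinity. Near $\beta=0$, the first integrand in \eqref{T} is a multiple of $1/\beta$ plus $O(|\beta|^{\gamma-1})$. So the integrals in \eqref{T}, truncated near $0$ and near infinity, converge uniformly for $\alpha\in\I$, $z\in\U$ and $g$ in bounded sets.

\textit{Step 1.~Boundary behavior}. This is the classical Plemelj-Privalov estimate; we check that it is uniform. Let $z(\alpha)$ be a point of the curve closest to $x$, and $d:=|x-z(\alpha)|$. The chord-arc condition gives $|x-z(\beta)|\gtrsim d+|\alpha-\beta|$, so $|G(x)|\lesssim\|g\|_{L^\infty}/d$ by \eqref{G}. Put $\omega:=\pa g/\pa z\in C^\gamma$. Since $\int_\I(x-z)^{-2}\pa z\dif\beta=0$,
$$|G'(x)|=\frac1\pi\left|\int_\I\frac{(\omega(\beta)-\omega(\alpha))\,\pa z(\beta)}{(x-z(\beta))^2}\dif\beta\right|\lesssim d^{\gamma-1}\|g\|_{C^{1,\gamma}}.$$
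In the coordinates \eqref{tube}, $d$ is comparable to $|y|$. Integrating in $y$, we see that $G$ is bounded and has limits $G^\pm(\alpha)$ as $y\to0^\pm$, with
$$|G(z+yn)-G^{\pm}|\lesssim|y|^\gamma\|g\|_{C^{1,\gamma}}\qquad\text{for }0<\pm y\leq r.$$
For $|\beta|\leq r$, we join $(\alpha,0)$ to $(\alpha-\beta,0)$ by three segments, the middle one at height $y=\pm|\beta|$. This gives $\|G^\pm\|_{C^\gamma}\lesssim\|g\|_{C^{1,\gamma}}$. The Plemelj formula for H\"older densities \cite[Chapter 2]{Mus53}, which is a local statement, reads $G^\pm=\mathcal{T}(z,g)\mp i\omega$. In particular,
\begin{equation}\label{Privalov}
\|\mathcal{T}(z,g)\|_{C^\gamma}\lesssim\|g\|_{C^{1,\gamma}}.
\end{equation}
For the straight line $z(\alpha)=\alpha$, this is the boundedness of $\Lambda$.

Now take $g=z_2$, so that $v[z]^*=iG$ and $V[z]^*=i\mathcal{T}(z,z_2)$. The above gives (ii) and the boundedness of $v[z]$, and the continuity in (i) is clear from \eqref{G}. Off the curve, $v[z]^*$ is holomorphic, so $v[z]$ is divergence-free and curl-free. By (ii), the jump of $v[z]$ across the curve is tangential and that of $v[z]+i\rho[z]$ is normal. This proves (i).

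\textit{Step 2.~Dependence on the curve}. For fixed $\alpha$, the truncated integrals in \eqref{T} are holomorphic functions of $(z,g)$. By uniform convergence, $\mathcal{T}(z,g)(\alpha)$ is holomorphic too, and it can be differentiated under the integral sign. By \eqref{Privalov}, the values and the H\"older quotients of $\mathcal{T}(z,g)$ form a locally uniformly bounded family of holomorphic functions of $(z,g)$. Cauchy's estimates, applied to each of them, show that $\mathcal{T}$ is holomorphic with values in $C^\gamma$. Hence $V:\U\to C^\gamma$ is smooth.

Finally, $V$ commutes with translations of the parameter. So, for small $\beta$,
$$\|\delta_\beta V^\circ\|_{C^\gamma}=\|V[z^\circ]-V[z^\circ(\cdot-\beta)]\|_{C^\gamma}\lesssim\|\delta_\beta z^\circ\|_{C^{1,\gamma}}\lesssim|\beta| .$$
The difference quotients of $V^\circ$ are thus bounded in $C^\gamma$, which means that $V^\circ\in C^{1,\gamma}$.
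\end{proof}

\end{document}
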